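\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prb}[thm]{Problem}
\def\ZZ{\mathbb{Z}}
\def\II{\mathbb{I}}
\def\UU{\mathcal{U}}
\def\FF{\mathfrak{F}}
\def\GG{\mathfrak{G}}
\def\cH{\check{H}}
\def\cC{\check{C}}
\def\si{\sigma}
\def\vp{\varphi}

\begin{document}
\title[A Whitehead theorem for $LC^1$ continua]
{A Whitehead theorem for locally 1-connected continua and some related results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weak homotopy equivalence between finite-dimensional $LC^1$ continua is a shape equivalence. We also extend Shelah's theorem on fundamental groups to all degrees: the lowest singular homology group of an $LC^1$ continuum which is not finitely generated is uncountable. Finally, we show that every 2-dimensional Peano continuum with trivial first and second homotopy groups is cell-like.
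\end{abstract}
\maketitle

\section{Introduction}

For general compacta, shape and weak homotopy type are unrelated. The Warsaw circle has trivial homotopy groups and the shape of a circle, while every finite-dimensional compactum has the weak homotopy type of a cell-like one (see \cite{F} and the introduction of \cite{EKR}). For an $LC^n$ compactum the singular and the \v Cech groups agree up to degree $n$ \cite{M}, but in higher degrees they can be very different. The shrinking wedge of 2-spheres is $LC^1$, and Barratt and Milnor \cite{BM} showed that its singular homology is uncountable in every degree $\ge2$. Eda, Karimov and Repov\v s \cite{EKR} found a simply connected 2-dimensional cell-like Peano continuum with $\pi_2\neq0$.

Their space had been a candidate for a finite-dimensional noncontractible Peano continuum with trivial homotopy groups, whose existence they posed as a problem (see also \cite{EKRZ}, and \cite{KR} for an infinite-dimensional example). Behind this lies the question of how much of Whitehead's theorem holds for finite-dimensional Peano continua \cite[Problem 1.1]{BrM}. The theorem holds in dimension one \cite{E2} and in the plane \cite{Ke}.

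In this paper we prove a shape version of it in every finite dimension, under a local hypothesis in degree one only: {\sl a weak homotopy equivalence between finite-dimensional $LC^1$ continua is a shape equivalence} (Theorem~\ref{thm:main1}). In particular, such a continuum is cell-like if its homotopy groups are trivial. For 2-dimensional continua we obtain the last conclusion from local connectedness alone (Theorem~\ref{thm:dim2}). We do not obtain homotopy equivalences, and in higher dimensions we do not know whether $LC^1$ can be weakened to local connectedness.

Our second result concerns Shelah's theorem \cite{S} that a countable fundamental group of a Peano continuum is finitely generated. Ghane and Hamed \cite{GH} extended it to $\pi_n$ of $(n-1)$-connected $LC^{n-1}$ compacta. We show that $LC^1$ suffices for all degrees at once: {\sl as long as the singular homology groups of an $LC^1$ continuum are countable, they are finitely generated, and singular and \v Cech cohomology agree} (Theorem~\ref{thm:main2}). Thus homology above the dimension, as in \cite{BM}, is always accompanied by an uncountable group.

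Both results come from a comparison of \v Cech cohomology with the cohomology of {\sl measurable} singular cochains. The application of Baire category to infinite products of small loops is an idea from Pawlikowski's proof \cite{P} of Shelah's theorem. That measurable cocycles tend to be continuous is familiar from group cohomology \cite{AM}, and Borel structures on \v Cech cohomology are studied in \cite{BLP}.

\section{Preliminaries}\label{sec:prelim}

A {\sl continuum} is a compact connected metric space. It is $LC^1$ if it is locally connected and every neighborhood $U$ of a point contains a neighborhood whose loops are null-homotopic in $U$. An $LC^1$ continuum has a universal covering and a countable fundamental group. A map $f:X\to Y$ is a {\sl shape equivalence} if $f^*:[Y,L]\to[X,L]$ is bijective for every CW complex $L$. A continuum is {\sl cell-like} if it has the shape of a point. We write $H_*$, $H^*$ for the singular groups, $\cH^*$ for \v Cech cohomology, and $\II=[0,1]$.

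We call a subset of a Polish space {\sl measurable} if it belongs to the smallest $\si$-algebra which contains the open sets and is closed under the Suslin operation (these are the C-sets of \cite[29.D]{K}). A map is measurable if the preimages of open sets are. We use the following facts, see \cite[8.41, 18.1, 29.14, 29.D]{K}.
\begin{itemize}
\item[(M1)] Measurable sets have the Baire property.
\item[(M2)] Compositions of measurable maps are measurable, and so is a map into a countable product whose coordinates are measurable.
\item[(M3)] (Jankov--von Neumann) For every Borel set $R\subseteq T\times T'$ there is a measurable $u:T\to T'$ with $(t,u(t))\in R$ whenever the section $R_t$ is nonempty.
\item[(M4)] (Kuratowski--Ulam) If $R$ is comeager in $T\times T'$, then $R_t$ is comeager in $T'$ for comeager many $t\in T$.
\end{itemize}

Let $\pi$ be a countable group, $\Lambda=\ZZ\pi$, and $A$ a countable $\Lambda$-module. The free $\Lambda$-module on a Polish space is in a natural way a standard Borel space. A {\sl Borel complex} is a nonnegatively graded chain complex $C$ of such modules whose boundary maps are Borel. The measurable $\Lambda$-homomorphisms $C_k\to A$ form a cochain complex, whose cohomology we denote by $H^*_m(C;A)$. By (M2), a homomorphism is measurable as soon as it is measurable on the basis.

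\begin{lmm}\label{lmm:contraction}
Let $C$ be a Borel complex with $H_k(C)=0$ for $k\le q$, where $q\le\infty$. Then there are measurable homomorphisms $s:C_k\to C_{k+1}$, $k\le q$, with $\partial s+s\partial=1$. Consequently, a Borel chain map which induces isomorphisms on homology induces isomorphisms on $H_m^*$.
\end{lmm}

\begin{proof}
By (M3) there are measurable maps $u:C_k\to C_{k+1}$, $k\le q$, with $\partial u(z)=z$ for every cycle $z$. Define $s$ on the basis inductively by $s(\si)=u(\si-s\partial\si)$. For the second statement, apply the first to the mapping cone.
\end{proof}

For a Polish space $P$, let $S_q(P)$ be the Polish space of all singular $q$-simplices. Fix a principal $\pi$-covering $\widetilde X$ of an $LC^1$ continuum $X$. If $P$ is given with a map to $X$, we denote by $C_*(P)$ the singular chain complex of the induced covering of $P$. A Borel section $X\to\widetilde X$ identifies $C_q(P)$ with the free $\Lambda$-module on $S_q(P)$, so that $C_*(P)$ is a Borel complex. We put $H^*_m(X;A)=H^*_m(C_*(X);A)$, and we use the letter $A$ also for the associated local system on $X$. Constant coefficients correspond to $\pi=1$.

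We shall also need the following piece of standard obstruction theory.

\begin{lmm}\label{lmm:obstruction}
Let each of $P,Q$ be a finite-dimensional $LC^1$ continuum or a connected countable finite-dimensional CW complex. If $u:P\to Q$ induces isomorphisms on $\pi_1$ and on \v Cech cohomology with all countable local coefficients, then $u$ is a shape equivalence.
\end{lmm}

\begin{proof}
It suffices to consider connected countable complexes $L$. Let $M$ be the mapping cylinder of $u$. We must extend maps into $L$ from $P$ over $M$, and from $P\times\II\cup M\times\partial\II$ over $M\times\II$. In both pairs the inclusion is an isomorphism on $\pi_1$ and the relative cohomology with countable local coefficients vanishes. By covering space theory, the extension exists after composing with $L\to K(\pi_1L,1)$. The obstructions to lifting it through the Postnikov tower of $L$ lie in the relative groups $\cH^{j+1}(\,\cdot\,;\pi_jL)=0$. Since the dimension is finite, a lift to a sufficiently high stage gives a lift to $L$.
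\end{proof}

\section{On weak homotopy equivalences of $LC^1$ continua}\label{sec:proof}

\begin{thm}\label{thm:main1}
Let $f:X\to Y$ be a map between $LC^1$ continua.
\begin{itemize}
\item[(1)] If $f$ induces isomorphisms on integral singular homology, then it induces isomorphisms on \v Cech cohomology with all constant coefficients.
\item[(2)] If $f$ is a weak homotopy equivalence, then it induces isomorphisms on \v Cech cohomology with all local coefficients.
\item[(3)] If $f$ is a weak homotopy equivalence and $X$, $Y$ are finite-dimensional, then $f$ is a shape equivalence.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:celllike}
Every finite-dimensional $LC^1$ continuum with trivial homotopy groups is cell-like.
\end{cor}

We deduce Theorem~\ref{thm:main1} from the following comparison theorem, in which $\widetilde X$ and $A$ are as in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:compare}
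For $LC^1$ continua $X$, the canonical map from \v Cech to singular cohomology factors through a natural map $\iota:\cH^*(X;A)\to H^*_m(X;A)$ with the following properties:
\begin{itemize}
\item[(1)] $\iota$ is injective.
\item[(2)] If $B$ is a nonnegatively graded complex of countable free $\Lambda$-modules and $i:B\to C_*(X)$ is a chain map, then $i^*$ and $i^*\iota$ have the same image in $H^*(B;A)$.
\end{itemize}
\end{thm}

The proof needs three lemmas. The first says that a measurable cocycle on an infinite product is trivial on almost all factors, in a sense which we now make precise.

A {\sl $q$-family} in a Polish space $P$ is a measurable map $\vp:T\to S_q(P)$, where $T$ is a nonempty Polish space. A cochain $b$ vanishes {\sl generically} on $\vp$ if $b(\vp(t))=0$ for comeager many $t\in T$. If $T$ is a point, this means that $b$ vanishes on the corresponding simplex. Countably many $q$-families can be merged into one by taking the disjoint union of their domains.

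\begin{lmm}\label{lmm:product}
Let $P$, $K_j$, $L_j$ $(j\ge1)$ be Polish spaces, let each $K_j$ have a base point, and let $\kappa_j:K_j\to\prod_iK_i$ be the inclusion given by the base points. Let
\[
F:\textstyle\prod_iK_i\to P,\qquad g_j:L_j\to K_j,\qquad f_j:L_j\to P
\]
be continuous maps such that $g_j(L_j)$ lies in the path component of the base point and $f_j\simeq F\kappa_jg_j$. Let $q\ge1$, and let $\vp_j:T_j\to S_q(L_j)$ be $q$-families.

Then there is a countable set $\GG$ of $(q+1)$-families in $P$ with the following property. If $b:S_q(P)\to A$ is measurable and $\delta b$ vanishes generically on each member of $\GG$, then for all but finitely many $j$ there is a measurable $h_j:S_{q-1}(L_j)\to A$ such that $f_j^*b-\delta h_j$ vanishes generically on $\vp_j$.
\end{lmm}

\begin{proof}
Let $e_0,\dots,e_q$ be the vertices of $\Delta^q$. The barycentric subdivision of a singular $q$-simplex $\tau$ is
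\[
\operatorname{Sd}\tau=\sum_{s\in\Sigma}\epsilon_s\,\tau\beta_s ,
\]
where $\Sigma$ is the set of permutations of the vertices, and the affine map $\beta_s:\Delta^q\to\Delta^q$ sends $e_{q-m}$ to the barycenter of an $m$-dimensional face. The signs $\epsilon_s$ add up to $0$, since $q\ge1$.

For $k\le q$, let $\lambda_k:\Delta^k\to\Delta^q$ be the map which is affine on the simplices of the barycentric subdivision and sends the barycenter of every $m$-dimensional face to $e_{q-m}$. Then $\lambda_k$ restricts to $\lambda_{k-1}$ on each facet, and $\lambda_q\beta_s$ is the identity.

Put $\Pi_j=T_j\times\Sigma$ and $\Pi=\prod_j\Pi_j$. A point $(t,s)\in\Pi_j$ determines the simplex $g_j\vp_j(t)\beta_s$ in $K_j$. So every $x\in\Pi$ determines a simplex $\hat x:\Delta^q\to\prod_iK_i$, which depends measurably on $x$. In the same way every $y\in\Pi^j=\prod_{i\ne j}\Pi_i$ determines $\hat y:\Delta^q\to\prod_{i\neq j}K_i$.

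For $y\in\Pi^j$, $k\le q$ and $\si\in S_k(L_j)$, define
\[
\si^y=F\circ(\hat y\lambda_k,\ g_j\si)\in S_k(P),
\]
where $g_j\si$ occupies the $j$-th coordinate. The assignment $\si\mapsto\si^y$ commutes with the face maps. We deform $\si^y$ to $f_j\si$ in three steps: contract $\hat y$ linearly to $\hat y(e_0)$, move this point along a path to the base point, and apply a fixed homotopy $F\kappa_jg_j\simeq f_j$. The path exists by the hypothesis on the maps $g_i$, and by (M3) it can be chosen measurably in $y$. These deformations commute with the face maps.

Adding their prism operator to the standard chain homotopy between $1$ and $\operatorname{Sd}$, we obtain operators $H_y$, defined in degrees $\le q$, with
\begin{equation}\label{eq:homotopy}
f_j\si-\operatorname{Sd}\si^y=\partial H_y\si+H_y\partial\si .
\end{equation}
Here $H_y\si$ is a signed sum of a fixed finite number of simplices, each of which depends measurably on $(y,\si)$. Each term of $H_y\vp_j(t)$ is therefore a $(q+1)$-family with domain $\Pi^j\times T_j$. Let $\GG$ consist of these families, for all $j$.

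Now let $b$ be as in the statement. The function $x\mapsto b(F\hat x)$ on $\Pi$ is measurable and takes countably many values. By (M1) and the Baire category theorem, it is equal to some constant $a$ on a comeager subset of a nonempty basic open set $O\subseteq\Pi$. For all but finitely many $j$ we have $O=O'\times\Pi_j$ with $O'$ open in $\Pi^j$. Fix such a $j$. By (M4) there is a point $y\in O'$ such that, for comeager many $t\in T_j$, the simplex $\si=\vp_j(t)$ satisfies
\[
b\bigl(F\circ(\hat y,\ g_j\si\beta_s)\bigr)=a\quad\text{for all }s\in\Sigma,
\qquad\text{and}\qquad \delta b(H_y\si)=0 .
\]
Since $\si^y\beta_s=F\circ(\hat y,g_j\si\beta_s)$, the first condition gives $b(\operatorname{Sd}\si^y)=\sum_s\epsilon_sa=0$. By \eqref{eq:homotopy} and the second condition, $b(f_j\si)=b(H_y\partial\si)$. So $h_j=b\circ H_y$ is as required.
\end{proof}

Next we resolve the $LC^1$ continuum $X$ by spaces of paths. Choose numbers $\varepsilon_n\to0$ and finite covers $\UU_n$ of $X$ by nonempty connected open sets of diameter $<\varepsilon_n$, such that $\widetilde X$ is trivial over each member of $\UU_1$ and the following holds.
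\begin{itemize}
\item[$(*)$] Each $V\in\UU_{n+1}$ has a {\sl parent} $pV\in\UU_n$ such that the $3\varepsilon_{n+1}$-neighborhood $V^+$ of $V$ lies in $pV$, and every loop in $V^+$ is null-homotopic in $pV$.
\end{itemize}
This is possible because $X$ is compact and $LC^1$. Choose points $x_V\in V$ and paths $\alpha_V$ in $pV$ from $x_{pV}$ to $x_V$.

For members $V_0,\dots,V_r$ of $\UU_n$, not necessarily distinct, which have a common point, let
\[
N(V_0,\dots,V_r)=\{(\gamma_0,\dots,\gamma_r):\ \gamma_i:\II\to V_i,\ \gamma_i(0)=x_{V_i},\ \gamma_0(1)=\dots=\gamma_r(1)\}.
\]
We call this Polish space a {\sl piece} of level $n$ and length $r$. It is mapped to $X$ by the common end point. Deleting one of the paths gives {\sl face maps} between pieces of the same level. Replacing each $\gamma_i$ by the concatenation $\alpha_{V_i}\gamma_i$ gives a map
\[
\rho:N(V_0,\dots,V_r)\to N(pV_0,\dots,pV_r),
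\]
which commutes with the face maps and with the end point.

The second lemma shows that the pieces of all higher levels fit into one infinite product.

\begin{lmm}\label{lmm:insert}
Let $N(Y_0,\dots,Y_r)$ be a piece of level $n+1$, let $U_i=pY_i$, and let $P=N(U_0,\dots,U_r)$. Let $L_1,L_2,\dots$ be the pieces of levels $\ge n+2$ which lie over $N(Y_0,\dots,Y_r)$, and let $f_j:L_j\to P$ be the iterates of $\rho$. Then there are $K_j$, $g_j$ and $F$ as in Lemma~\ref{lmm:product}.
\end{lmm}

\begin{proof}
Write $L_j=N(V_0,\dots,V_r)$, suppressing $j$ from the notation for the sets $V_i$. Put $x_j=x_{V_0}$ and $W_j=pV_0\subseteq Y_0$. Each level has finitely many pieces, so the diameters of the sets $W_j$ tend to $0$. Let $K_j$ be the $(r+1)$-st power of the space of loops in $W_j$ at $x_j$, based at the constant loops. Choose paths $\mu_i$ in $V_i\cup V_0$ from $x_{V_i}$ to $x_j$, and put
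\[
g_j(\gamma_0,\dots,\gamma_r)=(\mu_i^-\gamma_i\gamma_0^-)_{0\le i\le r},
\]
where $\gamma^-$ is the reverse of $\gamma$. These loops lie in $V_0^+$. By $(*)$, $g_j(L_j)$ lies in the path component of the base point of $K_j$.

By the Hahn--Mazurkiewicz theorem, $X$ is a finite union of Peano continua of diameter $<\varepsilon_{n+1}$. The union of those which meet $Y_0$ is a Peano continuum contained in every $Y_i^+$. Let $\omega$ be a path which starts at $x_{Y_0}$ and fills this continuum. After inserting pauses, we may assume that there are pairwise disjoint nondegenerate closed intervals $I_j\subseteq\II$ with $\omega(I_j)=\{x_j\}$. Choose paths $\nu_i$ in $Y_i\cup Y_0$ from $x_{Y_i}$ to $x_{Y_0}$.

Given $\ell=(\ell^j_0,\dots,\ell^j_r)_j\in\prod_jK_j$, let $\omega_i$ be obtained from $\omega$ by running the loop $\ell^j_i$ during the pause $I_j$, for every $j$. Since the diameters of the sets $W_j$ tend to $0$, $\omega_i$ is a path, and it depends continuously on $\ell$. It lies in $Y_i^+\subseteq U_i$. Define
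\[
F(\ell)=(\alpha_{Y_i}\nu_i\,\omega_i)_{0\le i\le r}\in P .
\]

It remains to show that $f_j\simeq F\kappa_jg_j$. Let $\xi$ and $\eta$ be the parts of $\omega$ before and after $I_j$. Up to parametrization, the $i$-th path of $f_j(\gamma)$ is $\alpha_{Y_i}\zeta_i\gamma_i$, where $\zeta_i$ is a fixed path in $Y_i$. Slide the common end point along $\gamma_0^-\eta$, which lies in every $U_i$. The $i$-th path becomes
\[
\alpha_{Y_i}\zeta_i\gamma_i\gamma_0^-\eta\ \simeq\ \alpha_{Y_i}(\zeta_i\mu_i)(\mu_i^-\gamma_i\gamma_0^-)\eta .
\]
The fixed paths $\zeta_i\mu_i$ and $\nu_i\xi$ lie in $Y_i^+$ and have the same end points, so by $(*)$ they are homotopic in $U_i$ relative to the end points. Replacing the first by the second gives the $i$-th path of $F\kappa_jg_j(\gamma)$. All these homotopies are continuous in $\gamma$.
\end{proof}

We can now define $\iota$. The modules $C_q(N)$, where $N$ runs through the pieces of level $n$ and length $r$, form a double complex. Let $C^{(n)}$ be its total complex. The end point map on the pieces of length $0$ gives a Borel chain map $e:C^{(n)}\to C_*(X)$.

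This map induces isomorphisms on homology. Indeed, let $\tau$ be a singular simplex of $X$, and let $E_\tau$ be the set of its lifts to pieces of level $n$ and length $0$. Since $N(V)\to V$ is a surjective fibration, $E_\tau$ is nonempty exactly when $\tau$ lies in a member of $\UU_n$. The lifts of $\tau$ to pieces of length $r$ are the $(r+1)$-tuples of elements of $E_\tau$, and the tuples in a nonempty set span an acyclic complex. So $C^{(n)}$ has the homology of the complex of $\UU_n$-small chains, which is that of $C_*(X)$.

Let $D_n^{r,q}$ be the group of measurable $q$-cochains on the pieces of level $n$ and length $r$. We denote by $\delta$ the singular coboundary, which raises $q$. Let $D$ be the direct limit of the double complexes $D_n$ under $\rho^*$. By Lemma~\ref{lmm:contraction}, $e$ identifies the total cohomology $H^*(D)$ with $H_m^*(X;A)$.

A \v Cech $r$-cochain of $\UU_n$ assigns to $(V_0,\dots,V_r)$ a section of $A$ over $\bigcap V_i$. Evaluating the section at the end point gives an element of $D_n^{r,0}$ which is annihilated by $\delta$. Thus we get a map of complexes $\cC\to D$, where $\cC$ is the direct limit of the \v Cech complexes of the covers $\UU_n$. We define $\iota$ to be the induced map on cohomology.

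If measurability is forgotten, this is the usual comparison map given by the \v Cech--singular double complex. It is natural: a map $X'\to X$ and a refinement of covers induce a map of pieces, defined in the same way as $\rho$, which is compatible with the end points and with the \v Cech cochains.

A {\sl test system} is a countable set $\FF$ of families in the pieces which contains a $0$-family in every piece and is closed under composition with the singular face maps, the face maps between pieces, and $\rho$. Every countable set of families is contained in a test system. A cochain is {\sl $\FF$-null} if it vanishes generically on all members of $\FF$ of its level and bidegree. The $\FF$-null cochains form subcomplexes of the $D_n$, and they are preserved by $\rho^*$. Let $D(\FF)$ be the direct limit of the quotients.

The map $\cC\to D(\FF)$ is injective. Indeed, by $(*)$ each $V_0\in\UU_{n+1}$ is a connected subset of $\bigcap pV_i$. Hence a \v Cech cochain of level $n$ becomes constant on every piece of level $n+1$, and if it is $\FF$-null, then these constants are zero. Put $Q=D/\cC$ and $Q(\FF)=D(\FF)/\cC$.

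\begin{lmm}\label{lmm:columns}
Every test system $\FF$ is contained in a test system $\FF'$ such that $Q(\FF')\to Q(\FF)$ induces the zero map on $\delta$-cohomology.
\end{lmm}

\begin{proof}
Fix $n$, $q$ and a piece of level $n+1$, and use the notation of Lemma~\ref{lmm:insert}. The covering is trivial over $P$, so cochains on $P$ and on the $L_j$ are functions with values in $A$. We define a countable set $\GG$ of families in $P$.

If $q\ge1$, merge the $q$-families of $\FF$ in $L_j$ into one family $\vp_j$ (taking any family if there are none), and let $\GG$ be given by Lemma~\ref{lmm:product}. If there are only finitely many $L_j$, take $\GG=\emptyset$.

If $q=0$, note that by Lemma~\ref{lmm:insert} all the sets $f_j(L_j)$ lie in the path component of one point $z\in P$. For each $0$-family $\vp$ of $\FF$ in $L_j$, use (M3) to choose a $1$-family of paths from $f_j\vp(t)$ to $z$. Let $\GG$ consist of these.

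Let $\FF'$ be a test system containing $\FF$ and all these countably many sets $\GG$. A $\delta$-cocycle of $Q(\FF')$ is represented, for some $n$, by a cochain $b\in D_n^{r,q}$ such that $\delta b$ is $\FF'$-null.

Let $q\ge1$. There are finitely many pieces of level $n+1$ and length $r$, and for each of them Lemma~\ref{lmm:product} excludes only finitely many $L_j$. So at a sufficiently high level the pullback of $b$ is a $\delta$-coboundary modulo $\FF$-null cochains.

Let $q=0$. Then on each piece of level $n+2$ the pullback of $b$ is generically equal to the constant $b(z)$. So it is a \v Cech cochain modulo $\FF$-null cochains.
\end{proof}

{\it Proof of\/} Theorem~\ref{thm:compare}.
We claim that for every test system $\FF$ and every $d$,
\begin{equation}\label{eq:zero}
H^d(Q)\to H^d(Q(\FF))\quad\text{is the zero map.}
\end{equation}
Apply Lemma~\ref{lmm:columns} $d+1$ times to obtain $\FF=\FF_{d+1}\subseteq\dots\subseteq\FF_1\subseteq\FF_0$. Suppose that the components of length $<r$ of a total $d$-cocycle of $Q(\FF_r)$ are zero. Then its component of length $r$ is a $\delta$-cocycle, so it becomes a $\delta$-coboundary in $Q(\FF_{r+1})$. After subtracting a total coboundary there, the components of length $\le r$ are zero. After $d+1$ steps nothing is left, which proves \eqref{eq:zero}.

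Now consider the natural map from the first of the following exact sequences to the second:
\[
\begin{array}{ccccccc}
H^{d-1}(Q)&\to&\cH^d(X;A)&\overset{\iota}\to&H^d(D)&\to&H^d(Q),\\[2pt]
H^{d-1}(Q(\FF))&\to&\cH^d(X;A)&\to&H^d(D(\FF))&\to&H^d(Q(\FF)).
\end{array}
\]
By \eqref{eq:zero}, the first arrow in the top row is zero. This proves (1).

For (2), choose chain maps $i_n:B\to C^{(n)}$ such that $ei_n$ is chain homotopic to $i$. They exist because $B$ is free and $e$ is a homology isomorphism. Only countably many simplices occur in the chains $i_n(B)$, $n\ge1$. Let $\FF$ be a test system containing each of them as a family whose domain is a point.

Let $c$ be a measurable $d$-cocycle on $X$. By \eqref{eq:zero}, the class of $e^*c$ in $H^d(D(\FF))$ comes from a \v Cech cocycle $c'$. So at some level $n$, the difference $e^*c-c'$ is the sum of a total coboundary and an $\FF$-null cochain. The latter vanishes on $i_n(B)$. Hence $i^*[c]=i^*\iota[c']$.
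\qed

\medskip
{\it Proof of\/} Theorem~\ref{thm:main1}.
For (1) take $\pi=1$. For (2) take $\pi=\pi_1(Y)$ and the universal covering of $Y$. In both cases $C_*(X)\to C_*(Y)$ is a homology isomorphism. The \v Cech cohomology of a compactum commutes with direct limits of coefficients, so we may assume that $A$ is countable.

Let $M$ be the mapping cylinder of $f$, and let $Z$ be the union of two copies of $M$ along $X$. Regard $Y$ as one end of $Z$. There is a retraction $Z\to Y$, along which we pull back the covering. The continuum $Z$ is $LC^1$, because a point in either end has arbitrarily small neighborhoods of the form $U\cup(f^{-1}(U)\times[0,\varepsilon))$, which deformation retract to $U$.

By excision, $H_*(Z,Y;\Lambda)\cong H_*(M,X;\Lambda)=0$. By Lemma~\ref{lmm:contraction}, $H^*_m(Z;A)\to H^*_m(Y;A)$ is an isomorphism. By Theorem~\ref{thm:compare}(1) and the naturality of $\iota$, the restriction $\cH^*(Z;A)\to\cH^*(Y;A)$ is injective. It is also surjective, since $Y$ is a retract of $Z$. Hence
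\[
\cH^*(M,X;A)\cong\cH^*(Z,Y;A)=0 .
\]
This proves (1) and (2). Statement (3) follows from (2) and Lemma~\ref{lmm:obstruction}.
\qed

\smallskip
Corollary~\ref{cor:celllike} is the case in which $Y$ is a point.

\section{Countable homology groups and some related results}

In this section we apply the second part of Theorem~\ref{thm:compare}, and then we turn to 2-dimensional Peano continua.

\begin{thm}\label{thm:main2}
Let $X$ be an $LC^1$ continuum such that $H_k(X)$ is countable for all $k\le q$. Then the following hold for all $k\le q$:
\begin{itemize}
\item[(1)] $H_k(X)$ is finitely generated; and
\item[(2)] $\cH^k(X;A)\to H^k(X;A)$ is bijective for every countable abelian group $A$.
\end{itemize}
\end{thm}

\begin{proof}
Take $\pi=1$. Let $B$ be the direct sum, over $k\le q$, of countable free resolutions of $H_k(X)$ placed in degrees $k$ and $k+1$. Then $\partial$ is injective on $B_{q+1}$, and $B$ is zero in higher degrees. There is a chain map $i:B\to C_*(X)$ which is an isomorphism on $H_k$ for $k\le q$.

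Apply Lemma~\ref{lmm:contraction} to the mapping cone of $i$. The two components of $s$ are measurable maps $g:C_k(X)\to B_k$ and $h:C_k(X)\to C_{k+1}(X)$, $k\le q$, such that $g$ commutes with $\partial$ and
\begin{equation}\label{eq:gh}
1-ig=\partial h+h\partial .
\end{equation}
For a $(q+1)$-simplex $\si$, the cycle $ig\partial\si$ is a boundary by \eqref{eq:gh}. So $g\partial\si$ is the boundary of a unique element of $B_{q+1}$, which we call $g\si$. Put $g=0$ in higher degrees. Then $g:C_*(X)\to B$ is a measurable chain map.

By \eqref{eq:gh}, $gi$ induces the identity on $H_*(B)$, so it is a chain homotopy equivalence. Therefore $i^*:H^k_m(X;A)\to H^k(B;A)$ is surjective for all $k$. By \eqref{eq:gh} it is also injective for $k\le q$. By Theorem~\ref{thm:compare}, the map $\cH^k(X;A)\to H^k(B;A)$ is surjective for all $k$ and bijective for $k\le q$. Since $H^k(X;A)\cong H^k(B;A)$ for $k\le q$, this proves (2).

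The groups $\cH^k(X;\ZZ)$ of a metric compactum are countable. Hence so are the groups $H^k(B;\ZZ)$. By the universal coefficient theorem, $\operatorname{Hom}(H_k(X),\ZZ)$ and $\operatorname{Ext}(H_k(X),\ZZ)$ are countable for $k\le q$. An abelian group with these two properties is finitely generated \cite[Proposition 3F.12]{Ha}.
\end{proof}

\begin{cor}\label{cor:shelah}
Let $X$ be an $LC^1$ continuum.
\begin{itemize}
\item[(1)] If $X$ is simply connected, then either all its homotopy groups are finitely generated, or the lowest one which is not is uncountable.
\item[(2)] If $H_q(X)\ne0$ for some $q>\dim X$, then $H_k(X)$ is uncountable for some $k\le q$.
\item[(3)] If $X$ is cell-like, then its lowest nontrivial homotopy group, if there is one, is uncountable.
\end{itemize}
\end{cor}

\begin{proof}
(1) If $\pi_k(X)$ is countable for $k\le q$, then so is $H_k(X)$, by Serre's Hurewicz theorem for the class of countable groups. So the groups $H_k(X)$, $k\le q$, are finitely generated. By the same theorem for the class of finitely generated groups, so are the groups $\pi_k(X)$, $k\le q$.

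(2) Otherwise $H_q(X)$ is finitely generated and nonzero, so $\cH^q(X;\ZZ/p)\cong H^q(X;\ZZ/p)\neq0$ for some prime $p$. This contradicts $q>\dim X$.

(3) Every covering of a cell-like continuum is trivial, so $X$ is simply connected. Its lowest nontrivial homotopy group is thus a homology group, and we argue as in (2).
\end{proof}

In particular, a sphere $S^q$ is not weakly homotopy equivalent to a cell-like $LC^1$ continuum, nor to an $LC^1$ continuum of dimension $<q$. The next theorem allows an arbitrary fundamental group.

\begin{thm}\label{thm:finite}
Let $X$ be an $n$-dimensional $LC^1$ continuum whose homotopy groups are all countable. Then there are a finitely dominated CW complex $K$ of dimension $\le\max(n,3)$ and a map $u:K\to X$ which is both a weak homotopy equivalence and a shape equivalence.
\end{thm}

\begin{proof}
There is a weak homotopy equivalence $u:K\to X$ with $K$ a countable simplicial complex. Let $\pi=\pi_1(X)$, and let $B$ be the simplicial chain complex of the universal covering of $K$. By Lemma~\ref{lmm:contraction} and Theorem~\ref{thm:compare}, the map $\cH^*(X;A)\to H^*(K;A)$ is bijective for every countable $\Lambda$-module $A$.

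So $H^k(K;A)=0$ for $k>n$. This holds for all modules $A$, since every cocycle on $B$ takes its values in a countable submodule. By Wall's theorem \cite[Theorem E]{W}, we may replace $K$ by a countable complex of dimension $\le\max(n,3)$. By Lemma~\ref{lmm:obstruction}, $u$ is a shape equivalence. In particular there is a map $v:X\to K$ with $vu\simeq 1_K$. Since $v(X)$ lies in a finite subcomplex, $K$ is finitely dominated.
\end{proof}

In dimension two, Corollary~\ref{cor:celllike} holds without the $LC^1$ hypothesis, and only two homotopy groups need to vanish.

\begin{thm}\label{thm:dim2}
For every Peano continuum $X$, the map $\cH^2(X;\ZZ)\to H^2(X;\ZZ)$ is injective. If $\dim X\le2$ and $\pi_1(X)$, $\pi_2(X)$ are trivial, then $X$ is cell-like.
\end{thm}

\begin{proof}
Let $\mathcal H^k$ be the sheaf associated with $U\mapsto H^k(U;\ZZ)$. The sheaves of singular cochains are fine and compute singular cohomology \cite{B}. Hence there is a spectral sequence $\cH^j(X;\mathcal H^k)\Rightarrow H^{j+k}(X;\ZZ)$. Since $X$ is locally path connected, $\mathcal H^0=\ZZ$. So the kernel of our map is a quotient of $\cH^0(X;\mathcal H^1)$, and it suffices to show that $\mathcal H^1=0$.

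Suppose that a class in $H^1(U;\ZZ)$ is nonzero on every neighborhood of a point $x\in U$. Then it is nonzero on each member of a sequence of loops at $x$ whose diameters tend to $0$. These loops define a map from the Hawaiian earring to $U$. But every homomorphism from the fundamental group of the Hawaiian earring to $\ZZ$ vanishes on all but finitely many of the circles, by Higman's theorem \cite{Hi} (see also \cite{E1}). This contradiction proves the first statement.

Under the hypotheses of the second statement, $H^2(X;\ZZ)=0$, and hence $\cH^2(X;\ZZ)=0$. Every map from $X$ to a CW complex factors up to homotopy through the nerve $K$ of a finite cover of order $\le3$ by connected open sets. As the sets are connected, $\pi_1(X)\to\pi_1(K)$ is surjective. So $K$ is a simply connected complex of dimension $\le2$, and it is homotopy equivalent to a wedge of 2-spheres. Since $\dim X\le2$, the maps $X\to K$ are classified by $\cH^2(X;\pi_2K)=0$.
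\end{proof}

\begin{rmk}{\rm
Problem 6.2 of \cite{EKRZ} asks for a noncontractible 2-dimensional Peano continuum which is cell-like and has trivial $\pi_1$ and $\pi_2$. By Theorem~\ref{thm:dim2}, cell-likeness is automatic there. We do not decide whether such a continuum exists.
}\end{rmk}

\begin{rmk}{\rm
By Theorem~\ref{thm:compare}(2), if a singular cycle in an $LC^1$ continuum is annihilated by $\cH^*(X;A)$, then it is annihilated by every measurable cocycle with values in $A$. So the Barratt--Milnor classes above the dimension cannot be detected by any measurable cocycle with countable coefficients.
}\end{rmk}

The essential use of $LC^1$ is in Lemma~\ref{lmm:insert}, where it places $g_j(L_j)$ in the path component of the constant loops. We do not know whether it can be dispensed with.

\begin{prb}
Is every finite-dimensional Peano continuum with trivial homotopy groups cell-like?
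\end{prb}

\end{document}
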